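\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{\bfseries A Short Proof of the Generalized Lax Conjecture\\
for Strictly Hyperbolic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a recent theorem of Kummer and
Netzer: strictly hyperbolic polynomials have spectrahedral hyperbolicity
cones. The representing pencil is an average, over the complex unit sphere,
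of finitely many explicit pencils. Apart from textbook facts, the proof uses
only G\aa rding's theorem on hyperbolicity cones.
\end{abstract}

\begin{quote}
\small
\noindent\textbf{AI Declaration.}
An artificial intelligence system found this proof, starting from
\cite{KN}, and wrote the text. Section~\ref{sec:outline} lists the ideas
taken from earlier work.
\end{quote}

\section{Introduction}

\subsection{Hyperbolicity cones and linear matrix inequalities}

Let $h\in\R[x_0,\ldots,x_n]$ be a form of degree $d$, and let
$e\in\R^{n+1}$ satisfy $h(e)>0$. The \emph{eigenvalues} of $x\in\R^{n+1}$
are the $d$ roots of $t\mapsto h(x-te)$. One calls $h$ \emph{hyperbolic with
respect to} $e$ if the eigenvalues are always real, and \emph{strictly
hyperbolic} if they are also pairwise distinct for $x\notin\R e$. The vectors
without negative eigenvalues form the \emph{hyperbolicity cone} $C_e(h)$.

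The model case is the determinant of a Hermitian matrix, with $e$ the
identity, where the cone consists of the positive semidefinite matrices.
Linear preimages of this cone are called \emph{spectrahedral}. They are the
sets
\[
 \{x\in\R^{n+1}\mid x_0M_0+\cdots+x_nM_n\geqslant0\}
\]
with Hermitian matrices $M_0,\ldots,M_n$.

Lax \cite{Lax} conjectured that a hyperbolic form in three variables is the
determinant of a real symmetric pencil that is definite at $e$. This is a
consequence of the Helton--Vinnikov theorem \cite{HV,LPR}. With more
variables, it can happen that no power of $h$ is such a determinant
\cite{BrandenObstructions}. The \emph{generalized Lax conjecture} is the
weaker assertion that $C_e(h)$ is always spectrahedral. It holds, for
instance, for elementary symmetric polynomials \cite{BrandenElementary} and
for mixed determinants \cite{Sra}. Recent preprints give a counterexample
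\cite{OpenAI1}, and even a hyperbolicity cone that is not a projection of a
spectrahedral cone \cite{OpenAI2}.

For strictly hyperbolic $h$, it has been known for some time that $C_e(h)$ is
such a projection \cite{NS}, and that some multiple of $h$ is the determinant
of a definite pencil \cite{KummerBezout}. In September 2026, Kummer and
Netzer \cite{KN} settled this case with an argument that they attribute to an
artificial intelligence system. Our purpose is to give a simpler proof of
their result.

\begin{theorem}\label{thm:main}
If $h$ is strictly hyperbolic with respect to $e$, then $C_e(h)$ is
spectrahedral.
\end{theorem}

\subsection{Outline of the proof}\label{sec:outline}

Let $K$ be the set of unit vectors on the boundary of the cone, and let $W_m$
be the complex span of the tensors $a^{\otimes m}$ with $a\in K$. It is
enough to find Hermitian forms $M_x$ on some $W_m$, linear in $x$, such that
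for every $a\in K$ the form $M_a$ is positive semidefinite with kernel
$\C a^{\otimes m}$.

We start on $W_d$. For each unit vector $w\in\C^{n+1}$ we write down a pencil
$A^w$ such that $A^w_a$ has $a^{\otimes d}$ in its kernel for all $a\in K$.
The forms $A^w_a$ may be indefinite. We ask for positivity only on the secant
through $a^{\otimes d}$ and $w^{\otimes d}$, or on the tangent space when
$w\in\C a$. On $W_{d+N}$ we then put
\[
 M_x(\tau,\tau)=\binom{N+n}{n}\int A^w_x(\iota_w^N\tau,\iota_w^N\tau)\,dw,
\]
where $\iota_w$ contracts one tensor factor with $w^*$. Contraction sends
powers of $a$ to multiples of powers of $a$. Hence $a^{\otimes(d+N)}$ lies in
the kernel of $M_a$, however $A^w$ depends on $w$. An exact computation shows
that the directions in which $A^w_a$ may be negative carry only a fraction
$n/(N+n+1)$ of the relevant squared norm. So $M_a\geqslant0$ for large $N$.

The proof in \cite{KN} glues local data to a continuous field of covectors
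and approximates it by a polynomial field, taking care to preserve its zeros
and their quadratic terms. It then applies a matrix version of the Hermitian
sums-of-squares theorem of Quillen and Catlin--D'Angelo \cite{Quillen,CD}.
The integral replaces all three steps, because a piecewise constant choice of
$A^w$ is allowed. We also need neither the Helton--Vinnikov theorem, nor the
determinantal representation of \cite{KummerBezout}, nor irreducibility and
the coordinate ring of the hypersurface.

Several ideas are taken from \cite{KN}: prescribing the kernels on the
boundary, using normals and curvature at real zeros and separation at nonreal
zeros, and adding a large semidefinite term after dividing out the kernel.
The concluding argument is also essentially theirs. The geometric facts in
Section~\ref{sec:geometry} are known from \cite{NS,KPV,KN}; we reprove them
with a classical argument about holomorphic maps between half-planes. Our
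pencil at a real zero is the two-point Kergin interpolant \cite{Kergin} of
$h$ in an affine chart, written in tensor form. It is related to the
indefinite symmetric linearizations of \cite{HMV,Quarez}. The estimate for
the integral is the comparison of dimensions by which Christandl, K\"onig,
Mitchison and Renner \cite{CKMR} prove the finite quantum de Finetti theorem.
What is new here, to our knowledge, is the use of this average to combine
local pencils while keeping their kernels.

\section{The proof}

\subsection{Preliminaries and notation}

Let $h$ be strictly hyperbolic and put $C=C_e(h)$. If $d\leqslant1$ or $n=0$,
then $C$ is a half-space or the whole space. We therefore assume
$d\geqslant2$ and $n\geqslant1$.

The eigenvalues $\lambda_1(x)\leqslant\cdots\leqslant\lambda_d(x)$ are
continuous in $x$, and
\[
 \lambda_j(x+se)=\lambda_j(x)+s,\qquad \lambda_j(-x)=-\lambda_{d+1-j}(x).
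\]
Thus $C=\{\lambda_1\geqslant0\}$ and $\partial C=\{\lambda_1=0\}$. Let $K$ be
the compact set of Euclidean unit vectors in $\partial C$. A real zero
$b\ne0$ of $h$ does not lie in $\R e$. So exactly one of its eigenvalues
vanishes, and $\partial_eh(b)\ne0$. In particular $C\cap(-C)=\{0\}$, since
all $d$ eigenvalues vanish on this intersection.

G\aa rding's theorem \cite{Garding} states that $C$ is convex and that $h$ is
hyperbolic with respect to every interior point of $C$. Hence $h(x+iy)\ne0$
whenever $x$ is real and $y$ is an interior point. In particular,
\begin{equation}\label{eq:stable}
 h(b+ta+se)\ne0\qquad(a\in C,\ b\in\R^{n+1},\ \Im t>0,\ \Im s>0).
\end{equation}

We give $V=\C^{n+1}$ and its tensor powers the standard inner product.
Hermitian forms are linear in the first argument, and $A[T]$ means $A(T,T)$.
Let $S$ be the unit sphere of $V$. For $z\in S$, let $P_z=I-zz^*$ be the
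orthogonal projection with kernel $\C z$. For $a,z\in S$ we define, on any
$V^{\otimes m}$ with $m\geqslant2$,
\[
 Q_a=P_a\otimes I^{\otimes(m-1)},\qquad
 Q_{a,z}=P_a\otimes P_z\otimes I^{\otimes(m-2)}.
\]
Both operators annihilate $a^{\otimes m}$. Conversely, a symmetric tensor
annihilated by $Q_a$ is annihilated by $P_a$ in each factor, so it lies in
$\C a^{\otimes m}$. Finally, put
\[
 W_m=\operatorname{span}_{\C}\{a^{\otimes m}\mid a\in K\}.
\]
This is a subspace of the space $\Sym^mV$ of symmetric tensors.

\subsection{Sign conditions on the zero set}\label{sec:geometry}

We begin by restricting $h$ to lines whose direction lies in the closed cone.

\begin{lemma}\label{lem:line}
Let $a\in C$ and $b\in\R^{n+1}$ be linearly independent. Then the polynomial
$t\mapsto h(b+ta)$ is nonzero and has only real roots.
\end{lemma}
\begin{proof}
If it is zero, then $h$ vanishes on the plane $\R a+\R b$. Join $a$ to $-a$
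by a path in this plane that avoids the origin. At each point of the path
exactly one $\lambda_j$ vanishes, and by continuity the index $j$ is
constant. But $j=1$ at $a$ and $j=d$ at $-a$, a contradiction. The polynomial
is therefore a nonzero limit of the real-rooted polynomials
$h(b+t(a+\epsilon e))$ as $\epsilon\downarrow0$. By Hurwitz's theorem its
roots are real.
\end{proof}

The following observation is the source of the two strict inequalities we
need.

\begin{lemma}\label{lem:pick}
Suppose that $f\in\R[t,s]$ has no zero with $\Im t>0$ and $\Im s>0$, that
$f(t,0)$ is not the zero polynomial, and that
\[
 f=\alpha t+\beta s+(\text{terms of degree at least two}),\qquad\beta\ne0.
\]
Then $\alpha/\beta>0$.
\end{lemma}
\begin{proof}
The implicit function theorem gives a convergent real power series $s(t)$
with $s(0)=0$ and $f(t,s(t))=0$. It is nonzero by hypothesis, say
$s(t)=ct^m+O(t^{m+1})$ with $c\ne0$. For small $t$ with $\Im t>0$ we have
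$\Im s(t)\leqslant0$. Letting $t\to0$ along the ray of argument $\theta$
gives $c\sin(m\theta)\leqslant0$ for all $0<\theta<\pi$. Hence $m=1$ and
$-\alpha/\beta=c<0$.
\end{proof}

Applying it twice shows that the normals at real zeros support the cone
strictly, and that the boundary is strictly curved.

\begin{lemma}\label{lem:signs}
Let $a\in K$ and $b,u\in\R^{n+1}\setminus\R a$.
\begin{enumerate}
\item[\textup{(i)}] If $h(b)=0$, then $\partial_ah(b)/\partial_eh(b)>0$.
\item[\textup{(ii)}] If $\partial_uh(a)=0$, then
$\partial_u^2h(a)/\partial_eh(a)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $f=h(b+ta+se)$, whose linear part is
$t\,\partial_ah(b)+s\,\partial_eh(b)$. For (ii), take
\[
 f=t^{-1}h\bigl(a-t(u+se)\bigr)=(-1)^dt^{d-1}h(u-t^{-1}a+se).
\]
This is a polynomial because $h(a)=0$. By Taylor's formula it has no constant
term, and its linear part is
$\frac12t\,\partial_u^2h(a)-s\,\partial_eh(a)$. The map $t\mapsto-t^{-1}$
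preserves the upper half-plane. So in both cases \eqref{eq:stable} and
Lemma~\ref{lem:line} give the remaining hypotheses of Lemma~\ref{lem:pick}.
\end{proof}

\subsection{A pencil for each point of the sphere}

An \emph{admissible pencil} is a family $A$ of Hermitian forms $A_x$ on
$W_d$, linear in $x\in\R^{n+1}$, such that
\[
 A_a(a^{\otimes d},T)=0\qquad(a\in K,\ T\in W_d).
\]
We call it \emph{positive at} $z\in S$ if $A_a[T]>0$ for all pairs $(a,T)$
with
\begin{equation}\label{eq:test}
 a\in K,\qquad T\in W_d\setminus\C a^{\otimes d},\qquad Q_{a,z}T=0.
\end{equation}
Unless $z$ is proportional to $a$, only one tensor has to be tested.

\begin{lemma}\label{lem:secant}
Suppose that \eqref{eq:test} holds and $z\notin\C a$. Then
$z^{\otimes d}\in W_d$ and $h(z)=0$. For every admissible pencil, $A_a[T]$ is
a positive multiple of $A_a[z^{\otimes d}]$.
\end{lemma}
\begin{proof}
Extend $v_0=a$, $v_1=z$ to a basis of $V$, and let $c_{j_1\ldots j_d}$ be the
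coordinates of $T$ in this basis. The $j$th coordinate function on $V$
factors through $P_a$ if $j\ne0$, and through $P_z$ if $j\ne1$. Thus
$c_{j_1\ldots j_d}=0$ whenever $j_1\ne0$ and $j_2\ne1$. Every index tuple
other than $(0,\ldots,0)$ and $(1,\ldots,1)$ can be permuted into this form.
Since $T$ is symmetric, we get $T=\alpha a^{\otimes d}+\beta z^{\otimes d}$,
and $\beta\ne0$ by \eqref{eq:test}. Hence $z^{\otimes d}\in W_d$ and
$A_a[T]=|\beta|^2A_a[z^{\otimes d}]$. Finally, $h(x)$ is a linear function of
$x^{\otimes d}$. This linear function vanishes on $W_d$, so $h(z)=0$.
\end{proof}

We now construct the local pencils, using one formula for nonreal zeros of
$h$ and one for real zeros.

\begin{lemma}\label{lem:local}
For every $z\in S$ there is an admissible pencil that is positive at $z$.
\end{lemma}
\begin{proof}
If $h(z)\ne0$, then $z$ is proportional to no point of $K$. By
Lemma~\ref{lem:secant} no pair satisfies \eqref{eq:test}, and we take $A=0$.
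Now let $h(z)=0$, and write $z=p+iq$ with $p,q$ real.

\medskip\noindent
\emph{Case 1: $p$ and $q$ are linearly independent.}
Let $y\ne0$ lie in the plane $E=\R p+\R q$. Some complex multiple of $z$
equals $b+iy$ with $b$ real and independent of $y$. As $h(b+iy)=0$,
Lemma~\ref{lem:line} gives $y\notin C$. So $E$ is disjoint from the compact
convex set $\conv K\subseteq C\setminus\{0\}$. By separation, some real
linear form $\ell$ vanishes on $E$ and is positive on $K$.

Choose a real $3\times(n+1)$ matrix $L$ with first row $\ell$ such that
$Lp=(0,1,0)^T$ and $Lq=(0,0,1)^T$. For real $x$, the formula
\[
 \langle B_xu,v\rangle=\tfrac i2\det(Lx,Lu,L\overline v)\qquad(u,v\in V)
\]
defines a Hermitian operator $B_x$ on $V$ with $B_xx=0$. Therefore
\[
 A_x(R,T)=\bigl\langle(B_x\otimes I^{\otimes(d-1)})R,\,T\bigr\rangle
\]
is an admissible pencil. For every $a\in K$ we have $z\notin\C a$ and
\[
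 A_a[z^{\otimes d}]=\langle B_az,z\rangle=\det(La,Lp,Lq)=\ell(a)>0.
\]
By Lemma~\ref{lem:secant}, the pencil is positive at $z$.

\medskip\noindent
\emph{Case 2: $p$ and $q$ are linearly dependent.}
Then $\C z=\C b$ for a real unit vector $b$ with $h(b)=0$. Since
$C\cap(-C)=\{0\}$, we can choose its sign so that $-b\notin K$. Take real
orthonormal coordinates $x=(x_0,x')$ in which $b=(1,0)$, and expand
\[
 \frac{h(x)}{\partial_eh(b)}
 =\sum_{m=1}^dx_0^{d-m}H_m\bigl((x')^{\otimes m}\bigr).
\]
Here $H_m$ is a linear form on $(\C^n)^{\otimes m}$ that has real
coefficients and is invariant under permutations of the factors.

For $T\in\Sym^dV$ and $0\leqslant j\leqslant d$, define
$T_j\in(\C^n)^{\otimes j}$ by applying $x\mapsto x'$ in the first $j$ factors
of $T$ and $x\mapsto x_0$ in the others. These components determine $T$, and
$(x^{\otimes d})_j=x_0^{d-j}(x')^{\otimes j}$. Since $h$ vanishes on $K$,
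linearity gives
\begin{equation}\label{eq:apolar}
 \sum_{m=1}^dH_m(T_m)=0\qquad(T\in W_d).
\end{equation}
Put
\[
 A_x(R,T)=
 \sum_{\substack{j,k\geqslant0\\ j+k<d}}
   H_{j+k+1}\bigl(x'\otimes R_j\otimes\overline{T_k}\bigr)
 -x_0\sum_{\substack{j,k\geqslant1\\ j+k\leqslant d}}
   H_{j+k}\bigl(R_j\otimes\overline{T_k}\bigr).
\]
This form is linear in $x$, and it is Hermitian because the $H_m$ are real
and symmetric. If $a\in K$ and $R=a^{\otimes d}$, then
$a'\otimes R_j=a_0R_{j+1}$. So all terms of $A_a(R,T)$ with $k\geqslant1$
cancel. What remains is $a_0\overline{T_0}\sum_mH_m(R_m)$, which is zero by
\eqref{eq:apolar}. Thus $A$ is admissible.

Let $(a,T)$ satisfy \eqref{eq:test}. If $a\ne b$, then $z\notin\C a$, and
Lemma~\ref{lem:signs}(i) gives
\[
 A_a[z^{\otimes d}]=A_a[b^{\otimes d}]=H_1(a')
 =\frac{\partial_ah(b)}{\partial_eh(b)}>0.
\]
Hence $A_a[T]>0$ by Lemma~\ref{lem:secant}.

If $a=b$, then $P_a=P_z$ is the map $x\mapsto(0,x')$, so $Q_{a,z}T=0$ gives
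$T_j=0$ for $j\geqslant2$. Now $T_1\ne0$ because $T\notin\C b^{\otimes d}$,
and $H_1(T_1)=0$ by \eqref{eq:apolar}. Write $(0,T_1)=u+iv$ with $u,v$ real.
These vectors are orthogonal to $a$ and not both zero, and
$\partial_uh(a)=\partial_vh(a)=0$. Lemma~\ref{lem:signs}(ii) gives
\[
 A_a[T]=-H_2\bigl(T_1\otimes\overline{T_1}\bigr)
 =-\frac{\partial_u^2h(a)+\partial_v^2h(a)}{2\,\partial_eh(a)}>0.\qedhere
\]
\end{proof}

By compactness, finitely many of these pencils give a lower bound that is
valid on the whole sphere.

\begin{lemma}\label{lem:uniform}
There are $\kappa>0$ and a Borel measurable family $(A^w)_{w\in S}$ of
admissible pencils, taking finitely many values, such that
\begin{equation}\label{eq:uniform}
 A^w_a[T]\geqslant\|Q_aT\|^2-\kappa\|Q_{a,w}T\|^2
 \qquad(w\in S,\ a\in K,\ T\in W_d).
\end{equation}
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:uniform} are quadratic in $T$ and do not change when
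a multiple of $a^{\otimes d}$ is added to $T$. So it suffices to prove the
inequality on the compact set
\[
 Z=\{(a,T)\in K\times W_d\mid T\perp a^{\otimes d},\ \|T\|=1\}.
\]
Fix $z\in S$ and an admissible pencil $A$ that is positive at $z$. The open
subsets of $Z$ defined by $A_a[T]+j\|Q_{a,z}T\|^2>0$, for $j=1,2,\ldots$,
increase and cover $Z$. Hence one of them equals $Z$. After multiplying $A$
and $j$ by a large constant, we have
\[
 A_a[T]+\kappa_z\|Q_{a,z}T\|^2>1\geqslant\|Q_aT\|^2\quad\text{on }Z
\]
for some $\kappa_z>0$. Since $Z$ is compact, this remains true with $Q_{a,w}$
in place of $Q_{a,z}$ for all $w$ in an open neighborhood of $z$. Cover $S$
by a finite list of such neighborhoods. Let $\kappa$ be the largest of their
constants, and let $A^w$ be the pencil of the first neighborhood that
contains $w$.
\end{proof}

\subsection{Averaging the local pencils}

Let $dw$ be the unitarily invariant probability measure on $S$, and put
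$D_m=\dim\Sym^mV=\binom{m+n}{n}$. For $w\in S$, let $\iota_w$ be the
contraction of the last factor,
\[
 \iota_w(v_1\otimes\cdots\otimes v_r)
 =(w^*v_r)\,v_1\otimes\cdots\otimes v_{r-1}.
\]
We need the following standard identity for its iterates.

\begin{lemma}\label{lem:schur}
If a tensor $\sigma$ is symmetric in its last $m$ factors, then
\[
 \int_S\|\iota_w^m\sigma\|^2\,dw=\frac{\|\sigma\|^2}{D_m}.
\]
\end{lemma}
\begin{proof}
The integral equals $\langle(I\otimes\Pi)\sigma,\sigma\rangle$, where
$\Pi=\int_S(ww^*)^{\otimes m}dw$. The operator $\Pi$ is Hermitian, has image
in $\Sym^mV$, and commutes with the unitary group of $V$. This group acts
irreducibly on $\Sym^mV$. By Schur's lemma, $\Pi$ is a multiple of the
orthogonal projection onto $\Sym^mV$. The factor is $1/D_m$ because $\Pi$ has
trace one.
\end{proof}

Take $\kappa$ and $A^w$ from Lemma~\ref{lem:uniform}, and fix an integer
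$N\geqslant\kappa n$. Since
\begin{equation}\label{eq:contract}
 \iota_w^N\bigl(a^{\otimes(d+N)}\bigr)=(w^*a)^Na^{\otimes d},
\end{equation}
the map $\iota_w^N$ sends $W_{d+N}$ into $W_d$. We can therefore define
Hermitian forms on $W_{d+N}$, linear in $x\in\R^{n+1}$, by
\[
 M_x(\rho,\tau)=D_N\int_SA^w_x(\iota_w^N\rho,\iota_w^N\tau)\,dw.
\]
Using Lemma~\ref{lem:schur} in two consecutive degrees, we show that these
forms are semidefinite on the boundary of the cone.

\begin{lemma}\label{lem:boundary}
For every $a\in K$, the form $M_a$ is positive semidefinite with kernel
$\C a^{\otimes(d+N)}$.
\end{lemma}
\begin{proof}
The kernel contains $a^{\otimes(d+N)}$, by \eqref{eq:contract} and
admissibility. Let $\tau\in W_{d+N}$ and put $\sigma=Q_a\tau$. This tensor is
symmetric in all factors but the first. As $d\geqslant2$, there are at least
$N+1$ of them. For $T=\iota_w^N\tau$ we have
\[
 Q_aT=\iota_w^N\sigma,\qquad
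 \|Q_{a,w}T\|^2=\|\iota_w^N\sigma\|^2-\|\iota_w^{N+1}\sigma\|^2.
\]
The second identity is Pythagoras' theorem for the decomposition
$I=P_w+ww^*$ in the second factor of $Q_aT$. By symmetry, contracting this
factor is the same as contracting the last one. Integrating
\eqref{eq:uniform} and applying Lemma~\ref{lem:schur} with $m=N$ and $m=N+1$
gives
\[
 M_a[\tau]\geqslant
 \|\sigma\|^2-\kappa\Bigl(1-\frac{D_N}{D_{N+1}}\Bigr)\|\sigma\|^2
 =\Bigl(1-\frac{\kappa n}{N+n+1}\Bigr)\|Q_a\tau\|^2.
\]
The last coefficient is positive by the choice of $N$, and $Q_a\tau=0$ only
for $\tau\in\C a^{\otimes(d+N)}$.
\end{proof}

\subsection{Recovering the cone}

It remains to check that the inequality $M_x\geqslant0$ describes $C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a real vector $y\notin\R e$. The vectors $y-\lambda_1(y)e$ and
$\lambda_d(y)e-y$ lie in $\partial C$. Since $\lambda_1(y)<\lambda_d(y)$,
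they are linearly independent and their sum is a positive multiple of $e$. By
Lemma~\ref{lem:boundary}, their forms are positive semidefinite, and the
kernels are two different lines. Hence $M_e$ is positive definite.

Now let $x\in\R^{n+1}$ and put $a=x-\lambda_1(x)e\in\partial C$, so that
\[
 M_x=M_a+\lambda_1(x)M_e.
\]
The vector $a$ is a nonnegative multiple of a point of $K$. By
Lemma~\ref{lem:boundary}, $M_a$ is positive semidefinite and has a kernel
vector $\tau\ne0$. If $\lambda_1(x)\geqslant0$, then $M_x\geqslant0$. If
$\lambda_1(x)<0$, then $M_x[\tau]=\lambda_1(x)M_e[\tau]<0$. Thus
\[
 C=\{x\in\R^{n+1}\mid M_x\geqslant0\}.
\]
In a basis of $W_{d+N}$, this is a linear matrix inequality with Hermitian
coefficients.
\end{proof}

\end{document}
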